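# A direct proof of the universal property of commutants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central theorem of Lucyshyn-Wright's paper *Bifold algebras and commutants for enriched algebraic theories* says that the two face functors on bifold algebras have fully faithful adjoints given by commutants. We prove it in full generality from the definitions. The required universal property reduces to one equation, which has a unique solution by the definition of a cotensor. The same equation gives a short proof that bifold algebras are equivalent to commuting pairs of algebras.

## 1. Known results and what is new

Wraith [10] introduced commutants of algebraic theories, and Lucyshyn-Wright [5] extended them to enriched theories. Garner and López Franco [1] studied related centralizers in duoidal categories. In [6, Theorem 8.1], Lucyshyn-Wright showed that the commutant arises from a universal construction in a category of bifold algebras. This is Theorem 1 below. The later adjunctions and equivalences of [6] rest on it, and the recent sequel [7] quotes several of them.

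The only proof I know is that of [6]. It passes through *normal* algebras, meaning those that preserve chosen cotensors strictly, and it has the following steps.

1. Algebras for the initial theory are equivalent to objects of the ambient category [5, 4.2].
2. Normal algebras are characterized by a strict equation, and every algebra has a normalization [4, 5.12, 5.14].
3. Normal algebras therefore form a pullback of categories enriched in an enlarged base, so their forgetful functor creates limits [6, 2.2.10].
4. That functor therefore creates isomorphisms, which gives unique transport of structure [6, 3.2].
5. Normal algebras correspond to morphisms into a full theory [5, 3.16]. With step 4, this gives an auxiliary adjunction [6, Theorem 3.3].
6. The auxiliary adjunction is applied to algebras in a category of algebras, and the result is transposed.

**What is new** is a proof that uses none of steps 1–5. A morphism out of the proposed universal object has two unknowns, a functor $N$ and an isomorphism $f$. Naturality of $f$ is a formula for $N$. Eliminating $N$ leaves one equation for $f$, which settles existence and uniqueness together. No normal algebras, creation of limits, auxiliary adjunction or enlargement of the base are needed.

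The proof is Section 3. Section 4 applies the same idea to the equivalence with commuting pairs [6, Theorem 11.11], replacing an argument with a cube of functor categories and locally cartesian squares. The appendix contains the routine checks that are needed even to state Theorem 1, so no lemma of [4–6] is assumed.

The theorems, the construction of the adjoint, and the use of transposition and symmetry are due to Lucyshyn-Wright. Conjugating a functor by isomorphisms is a standard device. It underlies normalization in [4, 5.14], and the lifting property of bijective-on-objects functors against fully faithful ones (see [9], and [8] for a use of the strict form in structure–semantics). Here it is applied directly to the unknown morphism.

## 2. Definitions and statement

Let $\mathcal V$ be a symmetric monoidal closed category with unit $I$. Let $\mathcal J$ be a system of arities. As in [6], we write it as a full subcategory of $\mathcal V$ containing $I$ and closed under $\otimes$. The letters $J,K$ denote objects of $\mathcal J$. We do not assume that $\mathcal J$ is small or that $\mathcal V$ is complete or cocomplete.

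### Elements and cotensors

In a $\mathcal V$-category $\mathcal X$, an *element* $u:X\to Y$ of *shape* $W$ is a map $W\to\mathcal X(X,Y)$ in $\mathcal V$. *Morphisms* are elements of shape $I$. Elements have composites $v\cdot u$, whose shape is the tensor product of the two shapes, and $\mathcal V$-functors act on them. In equations we suppress the associativity, unit and symmetry isomorphisms that match up the shapes.

An element $p:P\to X$ of shape $K$ is a *$K$-cotensor* if every element $Y\to X$ of shape $K\otimes W$ equals $p\cdot v$ for a unique $v:Y\to P$ of shape $W$. This is the usual condition $\mathcal X(Y,P)\cong\mathcal V(K,\mathcal X(Y,X))$. As with any universal property:

> $(\ast)$ If $p:P\to X$ and $q:Q\to Y$ are $K$-cotensors and $g:X\to Y$ is an isomorphism, then exactly one morphism $h:P\to Q$ satisfies $q\cdot h=g\cdot p$, and it is invertible.

The inverse is the morphism obtained in the same way from $g^{-1}$.

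### Theories and algebras

A *theory* is a $\mathcal V$-category $\mathcal T$ with the same objects as $\mathcal J$, equipped with $K$-cotensors $\gamma_K:K\to I$ such that $\gamma_I=1$. A *morphism of theories* is an identity-on-objects $\mathcal V$-functor $N$ with $N\gamma_K=\gamma_K$ for all $K$. A *$\mathcal T$-algebra* is a $\mathcal V$-functor on $\mathcal T$ that preserves $\mathcal J$-cotensors. Morphisms of theories preserve $\mathcal J$-cotensors (A1), so algebras restrict along them.

Fix a $\mathcal V$-category $\mathcal C$ with chosen cotensors $[K,C]\to C$, the choice for $K=I$ being the identity. As in [6], assume that $\mathcal C$ is *$\mathcal J$-admissible*: for each theory $\mathcal T$, the $\mathcal V$-category $\mathcal T\text{-Alg}$ of $\mathcal T$-algebras in $\mathcal C$ exists. Its hom-objects are ends. Thus its elements $A\to A'$ of shape $W$ are the families $x_J:AJ\to A'J$ of shape $W$ that are *natural*:
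$$A'u\cdot x_J=x_K\cdot Au\qquad\text{for all elements }u:J\to K.$$
Evaluation at $I$ is a $\mathcal V$-functor $G:\mathcal T\text{-Alg}\to\mathcal C$, and $GA=AI$ is the *carrier* of $A$. There are pointwise cotensors $\pi_K:[K,A]\to A$ in $\mathcal T\text{-Alg}$, with $\pi_I=1_A$ (A2).

The *commutant* of $(\mathcal T,A)$ is the algebra $(\mathcal T,A)^\perp=(\mathcal T_A^\perp,A^\perp)$ defined as follows. The theory $\mathcal T_A^\perp$ has
$$\mathcal T_A^\perp(J,K)=\mathcal T\text{-Alg}([J,A],[K,A]),\qquad \gamma_K=\pi_K .$$
The $\mathcal V$-functor $\Gamma_A:\mathcal T_A^\perp\to\mathcal T\text{-Alg}$ sends $K$ to $[K,A]$ and is the identity on hom-objects. It is an algebra (A1), and $A^\perp=G\Gamma_A$.

### Bifold algebras

A *bifold algebra* $(\mathcal T,\mathcal U,D)$ consists of two theories and a $\mathcal V$-functor $D:\mathcal T\otimes\mathcal U\to\mathcal C$ that preserves $\mathcal J$-cotensors in each variable. Its *faces* are $D_\ell=D(-,I)$ and $D_r=D(I,-)$. Transposition identifies $D$ with a $\mathcal U$-algebra
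$$\widehat D:\mathcal U\to\mathcal T\text{-Alg},\qquad \widehat DK=D(-,K),$$
and it identifies natural families likewise (A3).

We use two ordinary categories, called $\mathrm{Alg}^{\mathrm s}(\mathcal C)$ and $\mathrm{BAlg}^{\mathrm{sc}}(\mathcal C)$ in [6].

* The objects of $\mathbf{Alg}$ are the algebras $(\mathcal T,A)$ in $\mathcal C$. A morphism $(M,g):(\mathcal T,A)\to(\mathcal T',A')$ consists of a morphism of theories $M:\mathcal T\to\mathcal T'$ and a $\mathcal V$-natural isomorphism $g:A\to A'M$.
* The objects of $\mathbf{BAlg}$ are the bifold algebras. A morphism $(M,N,f):(\mathcal T,\mathcal U,D)\to(\mathcal T',\mathcal U',D')$ consists of morphisms of theories $M:\mathcal T\to\mathcal T'$ and $N:\mathcal U'\to\mathcal U$, and a $\mathcal V$-natural isomorphism $f:D(-,N-)\to D'(M-,-)$.

In both categories, one composes the morphisms of theories and the components of the isomorphisms.

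The *face functors* $L:\mathbf{BAlg}\to\mathbf{Alg}$ and $R:\mathbf{BAlg}\to\mathbf{Alg}^{\mathrm{op}}$ send $D$ to $D_\ell$ and $D_r$. On morphisms,
$$L(M,N,f)=(M,f_{-,I}),\qquad R(M,N,f)=(N,f_{I,-}^{-1}).$$
Write $(-)^\circ$ for exchanging the two variables. The assignments $D\mapsto D^\circ$ and $(M,N,f)\mapsto(N,M,(f^\circ)^{-1})$ define an isomorphism $S:\mathbf{BAlg}\to\mathbf{BAlg}^{\mathrm{op}}$. These formulas give $S^{-1}=S^{\mathrm{op}}$ and $R=L^{\mathrm{op}}S$.

**Theorem 1** ([6, Theorem 8.1]). *The functor $L$ has a fully faithful left adjoint $\mathsf{RCom}$, and $R$ has a fully faithful right adjoint $\mathsf{LCom}$, with the following properties.*

1. *$\mathsf{RCom}(\mathcal T,A)$ has left face $(\mathcal T,A)$ and right face $(\mathcal T,A)^\perp$.*
2. *$\mathsf{LCom}(\mathcal T,A)$ has left face $(\mathcal T,A)^\perp$ and right face $(\mathcal T,A)$.*
3. *The unit of $\mathsf{RCom}\dashv L$ and the counit of $R\dashv\mathsf{LCom}$ are identities. In particular, $L\,\mathsf{RCom}=1$ and $R\,\mathsf{LCom}=1$.*
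4. *$S\,\mathsf{RCom}=\mathsf{LCom}^{\mathrm{op}}$.*

## 3. Proof of Theorem 1

Let $\mathsf{RCom}(\mathcal T,A)$ be the bifold algebra $\mathcal T\otimes\mathcal T_A^\perp\to\mathcal C$ whose transpose is $\Gamma_A$. Its faces are $\Gamma_AI=A$ and $G\Gamma_A=A^\perp$.

Let $(\mathcal T',\mathcal U,D)$ be a bifold algebra, and let $(M,g):(\mathcal T,A)\to LD$ be a morphism. We claim that exactly one morphism $(M,N,f):\mathsf{RCom}(\mathcal T,A)\to D$ is sent by $L$ to $(M,g)$.

Let $E:\mathcal U\to\mathcal T\text{-Alg}$ be the transpose of $D(M-,-)$. Then $E$ is a $\mathcal U$-algebra and $g$ is an isomorphism $A\to EI$. After transposition, the morphism we seek consists of an identity-on-objects $\mathcal V$-functor $N:\mathcal U\to\mathcal T_A^\perp$ and isomorphisms $f_K:[K,A]\to EK$ in $\mathcal T\text{-Alg}$ such that
$$Nu=f_K^{-1}\cdot Eu\cdot f_J\quad\text{for all elements }u:J\to K, \tag{1}$$
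$$N\gamma_K=\pi_K\quad\text{for all }K, \tag{2}$$
$$f_I=g. \tag{3}$$
These say respectively that $f$ is natural, that $N$ is a morphism of theories, and that $L(M,N,f)=(M,g)$.

For *any* family of isomorphisms $f_K$, equation (1) defines a unique $\mathcal V$-functor $N$, because conjugation preserves composites and identities. So we may eliminate $N$. Substituting (1) and (3) into (2) gives
$$E\gamma_K\cdot f_K=g\cdot\pi_K\quad\text{for all }K. \tag{4}$$
The case $K=I$ of (4) is (3). Hence, given (1), conditions (2) and (3) together are equivalent to (4). Since $E\gamma_K$ and $\pi_K$ are $K$-cotensors, $(\ast)$ says that (4) has exactly one solution $f_K$, and that it is invertible. This proves the claim.

The claim says that the identity of $(\mathcal T,A)$ is a universal arrow to $L$. So $\mathsf{RCom}$ extends to a left adjoint of $L$ with identity unit, and is therefore fully faithful [3, IV.1, IV.3].

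Put $\mathsf{LCom}=S^{\mathrm{op}}\mathsf{RCom}^{\mathrm{op}}$, so that $\mathsf{LCom}^{\mathrm{op}}=S\,\mathsf{RCom}$. We have $L^{\mathrm{op}}\dashv\mathsf{RCom}^{\mathrm{op}}$ with identity counit, and $S^{\mathrm{op}}=S^{-1}$. Hence $\mathsf{LCom}$ is a fully faithful right adjoint of $L^{\mathrm{op}}S=R$ with identity counit. Its faces are as stated because $S$ exchanges faces. ∎

## 4. Consequences

### The commutant adjunction and the image of RCom

**Corollary 2** (cf. [6, 8.4, 9.2, 9.5]).

(a) *The commutant is the object part of a functor $\mathsf{Com}=R\,\mathsf{RCom}:\mathbf{Alg}\to\mathbf{Alg}^{\mathrm{op}}$, and $\mathsf{Com}\dashv\mathsf{Com}^{\mathrm{op}}$.*

(b) *A bifold algebra $D$ lies in the essential image of $\mathsf{RCom}$ if and only if $\widehat D$ is fully faithful.*

*Proof.* (a) Composing the two adjunctions gives $R\,\mathsf{RCom}\dashv L\,\mathsf{LCom}$. The right adjoint is $LS^{\mathrm{op}}\mathsf{RCom}^{\mathrm{op}}=R^{\mathrm{op}}\mathsf{RCom}^{\mathrm{op}}=\mathsf{Com}^{\mathrm{op}}$.

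(b) Since $\mathsf{RCom}$ is fully faithful, $D$ lies in its essential image exactly when the counit $\varepsilon_D$ is invertible. This counit is the morphism $(1,N,f)$ obtained in Section 3 from the identity of $LD$, with $E=\widehat D$. It is invertible exactly when $N$ is. By (1), this holds exactly when $E$ is fully faithful. ∎

### Commuting pairs

Let $(\mathcal T,A)$ and $(\mathcal U,B)$ be algebras with the same carrier. As in [6, 4.2], $A$ *commutes with* $B$ if there is a morphism $(N,h):(\mathcal U,B)\to(\mathcal T,A)^\perp$ with $h_I=1$.

Assume now, as [6] does for the next result, that $\mathcal V$ has pullbacks. Let $\mathrm{CPair}(\mathcal T,\mathcal U)$ be the full sub-$\mathcal V$-category of $\mathcal T\text{-Alg}\times_{\mathcal C}\mathcal U\text{-Alg}$ on the commuting pairs.

**Theorem 3** ([6, Theorem 11.11]). *The $\mathcal V$-category of bifold algebras $\mathcal T\otimes\mathcal U\to\mathcal C$ exists, and $D\mapsto(D_\ell,D_r)$ is an equivalence from it to $\mathrm{CPair}(\mathcal T,\mathcal U)$. It restricts to an equivalence between the fibres over each carrier.*

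*Proof.* Let $E,E'$ be algebras for the same theory in any $\mathcal V$-category, and let $x:EI\to E'I$ be an element of shape $W$. Since $E'\gamma_K$ is a cotensor, the analogue of (4),
$$E'\gamma_K\cdot x^K=x\cdot E\gamma_K, \tag{5}$$
has a unique solution $x^K:EK\to E'K$ of shape $W$, and $x^I=x$. Every natural family with $I$-component $x$ satisfies (5). So $x$ extends to at most one natural family, and it extends exactly when $(x^K)$ is natural. In particular, $G:\mathcal T\text{-Alg}\to\mathcal C$ is injective on the elements of each hom-object.

Now take $E=\widehat D$ and $E'=\widehat{D'}$, so that $GE=D_r$ and $GE'=D'_r$. Let $x:D_\ell\to D'_\ell$ be an element of $\mathcal T\text{-Alg}$. Applying $G$ to (5) gives $G(x^K)=(Gx)^K$. Since $G$ is injective on elements, $(x^K)$ is natural if and only if $((Gx)^K)$ is natural.

Thus $x$ extends to a natural family $D\to D'$ if and only if $Gx$ extends to a natural family $D_r\to D'_r$, and both extensions are unique. In other words, restriction to the two faces is a bijection, natural in $W$, from the natural families $D\to D'$ of shape $W$ to the maps
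$$W\longrightarrow\mathcal T\text{-Alg}(D_\ell,D'_\ell)\times_{\mathcal C(D(I,I),\,D'(I,I))}\mathcal U\text{-Alg}(D_r,D'_r).$$
This pullback is therefore the required end, and $D\mapsto(D_\ell,D_r)$ is fully faithful. It commutes with taking carriers, so it is also fully faithful on fibres.

The faces of any $D$ commute. Indeed, $L\varepsilon_D=1$, so the morphism $R\varepsilon_D:D_r\to D_\ell^\perp$ of $\mathbf{Alg}$ has identity $I$-component.

Conversely, suppose that $(N,h)$ witnesses that $A$ commutes with $B$. The bifold algebra with transpose $\Gamma_AN$ has faces $A$ and $A^\perp N$. The pair $(1_A,h)$ is an isomorphism $(A,B)\to(A,A^\perp N)$ over the identity of the carrier. This gives essential surjectivity, both globally and on fibres. ∎

## Appendix. The definitions make sense

These standard checks underlie the statement of Theorem 1. They use one cancellation rule.

> **(C)** If $p:P\to X$ is a $K$-cotensor, then an element $q:Q\to P$ of shape $J$ is a cotensor if and only if $p\cdot q$ is.

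This holds because $v\mapsto p\cdot q\cdot v$ is the map $v\mapsto q\cdot v$ followed by a bijection.

**A1. A $\mathcal V$-functor $F$ on a theory is an algebra if every $F\gamma_K$ is a cotensor.** Let $q:K\otimes J\to K$ be the element of shape $J$ with $\gamma_K\cdot q=\gamma_{K\otimes J}$. By (C), both $q$ and $Fq$ are cotensors. Every $J$-cotensor of $K$ is isomorphic to $q$, so $F$ preserves it. This applies in particular to morphisms of theories and, by A2, to $\Gamma_A$.

**A2. Cotensors of algebras are pointwise.** First let $p:P\to A$ be an element of $\mathcal T\text{-Alg}$ whose components are $K$-cotensors. Given $w:Y\to A$ of shape $K\otimes W$, write $w_J=p_J\cdot v_J$ uniquely. For $u:J\to J'$ we have
$$p_{J'}\cdot Pu\cdot v_J=Au\cdot w_J=w_{J'}\cdot Yu=p_{J'}\cdot v_{J'}\cdot Yu .$$
Cancelling $p_{J'}$ shows that $v$ is natural. So $p$ is a cotensor.

Now let $p_J:[K,AJ]\to AJ$ be the chosen cotensors. Define $[K,A]$ by $[K,A]J=[K,AJ]$ and
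$$p_{J'}\cdot[K,A]u=Au\cdot p_J.$$
Uniqueness of factorizations makes this a $\mathcal V$-functor. Taking $u=\gamma_J$ and applying (C) twice shows that $[K,A]\gamma_J$ is a cotensor, so $[K,A]$ is an algebra by A1. Hence $\pi_K=(p_J)$ is a cotensor. For $K=I$ we get $[I,A]=A$ and $\pi_I=1_A$.

Every $K$-cotensor of $A$ is isomorphic to $\pi_K$, so it too is pointwise. Finally, $\pi_K$ is also a cotensor in $\mathcal T_A^\perp$, whose hom-objects are those of $\mathcal T\text{-Alg}$.

**A3. Transposition.** By [2, §1.4], a $\mathcal V$-functor $D$ on $\mathcal T\otimes\mathcal U$ amounts to partial $\mathcal V$-functors $D(-,K)$ and $D(J,-)$ that agree on objects and satisfy
$$D(t,K')\cdot D(J,u)=D(J',u)\cdot D(t,K)$$
for all elements $t:J\to J'$ and $u:K\to K'$. This equation says exactly that $D(-,u)$ is a natural family. So the $D$ for which each $D(-,K)$ is an algebra correspond to the $\mathcal V$-functors $\widehat D:\mathcal U\to\mathcal T\text{-Alg}$. By A2, $\widehat D$ is an algebra exactly when each $D(J,-)$ is. Both sides of the displayed equation equal $D(t,u)$, so naturality can be tested in each variable separately. Hence natural families correspond as well.

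**A4. The other description of theories.** In [6, 2.2.3], a theory is also described as an identity-on-objects, $\mathcal J$-cotensor-preserving $\mathcal V$-functor $\tau:\mathcal J^{\mathrm{op}}\to\mathcal T$, and morphisms are required to commute with $\tau$. This agrees with Section 2.

Indeed, $\mathcal J^{\mathrm{op}}$ is a theory in our sense, with $\gamma_K$ the canonical isomorphism $K\to\mathcal V(I,K)$. So such a $\tau$ equips $\mathcal T$ with the cotensors $\tau\gamma_K$.

Conversely, let $\mathcal T$ be a theory in our sense. An element $u:J\to K$ of $\mathcal J^{\mathrm{op}}$ of shape $W$ determines $\bar u:K\otimes W\to J$ by $\gamma_K\cdot u=\gamma_J\circ\bar u$, where $\circ$ is composition in $\mathcal V$. A morphism of theories $\tau:\mathcal J^{\mathrm{op}}\to\mathcal T$ must satisfy
$$\gamma_K\cdot\tau u=\gamma_J\circ\bar u,$$
and this determines $\tau u$. The formula does define a morphism of theories, since $\bar 1=1$, $\overline{\gamma_K}=1$ and $\overline{v\cdot u}=\bar u\circ(\bar v\otimes W)$. So there is exactly one such $\tau$. It follows that an identity-on-objects $\mathcal V$-functor between theories preserves the $\gamma_K$ if and only if it commutes with $\tau$.
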